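# Counting decomposable univariate polynomials exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact number of decomposable polynomials of every degree $n$ over every finite field, including the wild case, where the characteristic $p$ divides $n$. The number is a coefficient of an explicit Dirichlet series, corrected by terms for three infinite families and two sporadic degrees. For fixed $p$ and $n$ it is a polynomial in the field size on residue classes.

## 1. Introduction

A polynomial is *decomposable* if it equals $g\circ h$ with $\deg g,\deg h\ge2$. Gauß's formula counts the polynomials over $\mathbb F_q$ that are irreducible under multiplication. This paper gives the corresponding count for composition.

The pairs $(g,h)$ are easily counted. The difficulty lies in *collisions*, where distinct pairs have the same composition. Giesbrecht (1988) proved that decomposable polynomials are exponentially rare. Von zur Gathen (2015) approximated their number, very closely in the *tame* case $p\nmid n$, but in the worst *wild* case only within a factor of about 2. Exact counts were then found by Ziegler (2016) in the tame case, and by Blankertz, von zur Gathen & Ziegler (2013) at the wild degree $p^2$. Both rest on a description of all collisions.

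We avoid such a description. Möbius inversion leaves only the polynomials whose lattice of decompositions has nonzero Möbius number. A sieve then removes those with a left component that is a power or an additive or subadditive polynomial. The remaining ones are either indecomposable or belong to a short list, which we determine in Sections 4 to 6. Section 5 uses two published consequences of the classification of finite simple groups.

For $e\ge1$ prime to $p$, let $d$ be the order of $p$ modulo $e$. Let $\mathcal L_e$ be the lattice of finite $\mathbb F_{p^d}$-subspaces $\Lambda\subset\overline{\mathbb F}_q$ with $\Lambda^q=\Lambda$, and let $\mu(\Lambda)=\mu(0,\Lambda)$ be its Möbius function. Put $q_1=1$, $q_e=q$ for $e>1$, and
$$N_i(\Lambda)=\sum_{K\subseteq\Lambda,\ \dim K\le i}\mu(K)\,q^{i-\dim K},\qquad N(\Lambda)=N_{\dim\Lambda}(\Lambda),$$
with $K\in\mathcal L_e$. We define formal Dirichlet series by
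$$Z_e=\sum_{\gcd(n,e)=1}q^{\lfloor (n-1)/e\rfloor}n^{-s},$$
$$Z_{e,\Lambda}=\sum_{1\le p^j<|\Lambda|}N_{\lfloor j/d\rfloor}(\Lambda)\,p^{-js}+N(\Lambda)\,|\Lambda|^{-s}\sum_{n\bmod e\,\in\,\langle p\rangle}q^{\lfloor (n-1)/e\rfloor}n^{-s},$$
$$\sum_n\phi_nn^{-s}=\frac1{1-p^{-s}}\sum_{p\nmid e}q_e\Bigl(\frac{\mu(e)^2e^{-s}}{Z_e}+\sum_{0\ne\Lambda\in\mathcal L_e}\frac{\mu(\Lambda)^2|\Lambda|^{-s}}{Z_{e,\Lambda}}\Bigr).$$
Each $\phi_n$ is a finite sum.

**Main Theorem.** *For every finite field $\mathbb F_q$ of characteristic $p$ and every $n\ge2$, the set $D_n$ of decomposable polynomials of degree $n$ in $\mathbb F_q[x]$ has size*
$$\#D_n=q(q-1)\,\bigl(q^{n-1}+\phi_n-\sigma_n-\varepsilon_n\bigr).$$
*Here $\sigma_n=q$ for a prime $n\ne p$. For a power $n$ of $p$,*
$$\sigma_n=\delta_{n,p}+\sum_{p\nmid e}q_e\cdot\#\{\text{minimal nonzero }\Lambda\in\mathcal L_e:\ |\Lambda|=n\}.$$
*Otherwise $\sigma_n=0$. The term $\varepsilon_n$ vanishes except in the following cases, where $r\ge5$ is a power of $p$ and $\theta_r=\#\{a:1<a<r/2,\ p\nmid a\}$.*

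- *(a) If $n$ is odd and composite and $p\nmid n$, then $\varepsilon_n=\mu(n)\,q(q-1)$.*
- *(b) If $n=r^2$, then $\varepsilon_n=\theta_r\,q(q-1)(q-2)/2$.*
- *(c) If $n=r(r-1)$, then $\varepsilon_n=q(q-1)\bigl(\theta_r+\sum_eq^{\nu(r,e)}\bigr)$. The sum is empty for $p=2$. For odd $p$ it runs over the divisors $e<r-2$ of $r-2$, and $\nu(r,e)=\#\{i:1<p^i<r,\ p^i\equiv2\bmod e\}$.*
- *(d) If $(p,n)$ is $(7,21)$ or $(11,55)$, then $\varepsilon_n=q(q-1)$.*

The collisions behind (a) are Ritt's. Those behind (b) appear in Blankertz et al. (2013), who also point to earlier work of Avanzi & Zannier and of Beals & Zieve. The degrees in (d) are those in which Müller and Guralnick & Zieve (2010) found polynomials that decompose only over an extension field. The study of polynomials through the transitive inertia group at infinity follows Guralnick & Saxl (1995).

## 2. Decompositions

Let $F=\mathbb F_q$ and $k=\overline F$. All fields lie in a fixed separable closure of $k(t)$.

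For $K=F$ or $k$, a *line* over $K$ is a field $X=K(x)$ with $t=f(x)$ for some $f\in K[x]$. Its degree is $|X|=\deg f$. Over $k$, the lines are the extensions of genus 0 that are totally ramified at infinity. Any line may replace $K(t)$ as the base field.

The fields between $K(t)$ and $X$ are again lines, and they correspond to the decompositions of $f$ (Fried & MacRae 1969). We write $\mu(X)$ for the Möbius number of this lattice. Its *atoms* correspond to the indecomposable left components of $f$. We write $\widehat X$ for the Galois closure of $kX$ over $k(t)$. Two lines over $k$ are *disjoint* if they are linearly disjoint over $k(t)$.

A line over $F$ has $q(q-1)$ generators $x$. Hence a set of $q(q-1)N$ separable polynomials of degree $n$, closed under linear substitutions, corresponds to $nN$ lines. We say that these lines have *weight* $N$, and we count them by the series $\sum|X|^{-s-1}$.

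The *type* of $f$ at $c\in k$ is the list of root multiplicities of $f-c$, with repetitions written as exponents. We call $f$ and its line *étale* if $f'$ is constant.

**Lemma 2.1.** *Let $U=k(u)$ and $U^*=k(v)$ be distinct atoms of a line $k(x)$.*

1. *The number $\gcd(|U|,|U^*|)$ is a power of $p$, possibly $1$.*
2. *(Fried 1973) If $U$ and $U^*$ are not disjoint, then $\widehat U=\widehat{U^*}$.*

*Proof.* (1) If a prime $\ell\ne p$ divides both degrees, then $t^{1/\ell}$ lies in $k((1/u))$ and in $k((1/v))$. Its two polynomial parts differ by an element of $k[x]$ of negative degree, so they are equal. This gives an element of $U\cap U^*$ outside $k(t)$.

(2) The group fixing $\widehat U$ is normal, so it acts trivially or transitively on the primitive set of conjugates of $v$. Transitivity implies disjointness. Thus $U^*\subseteq\widehat U$, and vice versa. ∎

**Fact 2.2** (Crapo 1966). *In a finite lattice, $\mu(0,1)=\sum(-1)^{|B|}$, summed over the sets $B$ of atoms with join $1$. If the complements of some element form an antichain, then $\mu(0,1)=\sum\mu(0,b)\mu(b,1)$, summed over these complements $b$.*

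**Lemma 2.3.** *Let $X$ be a line over $F$, let $A/F(t)$ be Galois, and put $S=X\cap A$. Then $\mu(X)=\mu(S)\sum\mu(Y)$, summed over the $Y\subseteq X$ with $Y\cap A=F(t)$ and $SY=X$.*

*Proof.* These $Y$ are the complements of $S$. Each is linearly disjoint from $A$. So it has degree $|X|/|S|$, and the interval $[Y,X]$ is isomorphic to $[F(t),S]$. Now apply Fact 2.2. ∎

Consider a finite Galois extension of $k(t)$, with lower ramification groups $I_{c,i}$ at $c\in k\cup\{\infty\}$. We write $I=I_{\infty,0}=P\rtimes C$, where $P=I_{\infty,1}$ is a $p$-group and $C$ is cyclic of order prime to $p$. For a class function $\theta$, put
$$E(\theta)=2\theta(1)-\sum_c\sum_{i\ge0}\frac{|I_{c,i}|}{|I_{c,0}|}\bigl(\theta(1)-\langle\theta,1\rangle_{I_{c,i}}\bigr).$$

**Fact 2.4** (Weil; see Serre 1979, Chapter VI). *We have $E(1)=2$, and $E(\chi)\le0$ for irreducible $\chi\ne1$. If $\psi$ is a linear character over a subfield $Z$ of genus $g_Z$, then $E(\operatorname{Ind}\psi)=2-2g_Z-\deg\operatorname{cond}\psi$.*

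We call an irreducible $\chi$ *admissible* if $E(\chi)=0$ and $\langle\chi,1\rangle_I=0$. A subfield $Z$ is a line if and only if all nontrivial constituents of its permutation character $\pi_Z$ are admissible. If $\chi$ is unramified at all finite places, then
$$E(\chi)=\chi(1)+\langle\chi,1\rangle_I-\operatorname{Sw}(\chi).\tag{2.5}$$
Here the Swan conductor $\operatorname{Sw}(\chi)$ is the sum of the $\chi(1)$ upper breaks of $\chi$ at infinity. These breaks are all equal if $\chi$ is irreducible on $I$.

## 3. Special polynomials

**Definition 3.1.** A line $X$ is *special* if $\widehat X$ is a line. It is *plain* if the base field is its only special subfield.

A Galois line over $k$ has a group $V\rtimes\mu_e$ of affine maps, where $V$ consists of translations and $p\nmid e$. The fixed field of $V$ is $k(\tau)$ with $\tau^e=t-c$. By Artin–Schreier theory and Fact 2.4, the Galois lines are therefore precisely the fields
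$$A(c,e,\Lambda)=k(\tau)\bigl(y:\ y^p-y\in\Lambda\tau\bigr),$$
where $\Lambda\subset k$ is a finite $\mathbb F_p(\mu_e)$-subspace. For $e=1$ we take $c=0$. Such a field is Galois over $F(t)$ if and only if $c\in F$ and $\Lambda\in\mathcal L_e$.

A normal subgroup of $V\rtimes\mu_e$ contains $V$ or is contained in it. Hence
$$\text{a Galois subfield of }A(c,e,\Lambda)\text{ of degree divisible by }p\text{ contains }k(\tau).\tag{3.2}$$

**Lemma 3.3.** *Let $\psi$ be a character of order $p$ over $Z$, and suppose that all constituents of $\operatorname{Ind}\psi$ are admissible. Then $Z$ is a line $k(\xi)$, and $\psi$ belongs to an equation $y^p-y=\lambda\xi$.*

*Proof.* Since $\operatorname{Ind}\psi$ has no $I$-invariants, $\psi$ ramifies at every infinite place of $Z$. Each such place contributes at least 2 to the conductor, whose degree is $2-2g_Z$. So $g_Z=0$, and $\psi$ ramifies at a single place, with conductor 2. ∎

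**Lemma 3.4.** *The following hold over $k$.*

1. *Let $S$ be special and $Y$ a line disjoint from $\widehat S$. If $SY$ is a line, then so is $\widehat SY$.*
2. *If $S_1,S_2$ are special and $S_1S_2$ is a line, then it is special. So every line has a largest special subfield.*
3. *An étale line all of whose breaks at infinity are at most $1$ is special.*

*Proof.* (1) Let $\widehat S=A(c,e,\Lambda)$. If $\Lambda=0$, then $S=\widehat S$. Otherwise, the irreducible characters that are nontrivial on $V$ are the $\operatorname{Ind}_V\psi$ with $\psi\ne1$. As $\pi_S$ is faithful, the $\psi$ for which they occur in $\pi_S$ generate the dual of $V$. Apply Lemma 3.3 over the base $Y$. It shows that $Y(\tau)$ is a line $k(\xi)$, and that these $\psi$, hence all $\psi$, belong to equations $y^p-y=\lambda\xi$.

(2) Let $\widehat S_i=A(c_i,e_i,\Lambda_i)$. The claim is clear if $\Lambda_1=\Lambda_2=0$. If $p$ divides $|\widehat S_1\cap\widehat S_2|$, then (3.2) gives $k(\tau_1)=k(\tau_2)$, and the claim follows.

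In the remaining case, the group of $\widehat S_1\widehat S_2$ is $(V_1\times V_2)\rtimes D$ with $D\le\mu_{e_1}\times\mu_{e_2}$. For a suitable choice of $D$, the field $S_1S_2$ belongs to a subgroup $(V_1^0\times V_2^0)\rtimes D^0$. Here $V_i^0\ne V_i$ if $\Lambda_i\ne0$, and $D^0$ projects trivially to $\mu_{e_i}$ if $\Lambda_i=0$.

Choose characters $\psi_i$ of $V_i/V_i^0$, nontrivial when $\Lambda_i\ne0$. Then $\psi=\psi_1\psi_2$ has trivial stabilizer in $D^0$. Summing a $\psi$-eigenvector over $D^0$ shows that every constituent of $\operatorname{Ind}\psi$ occurs in $\pi_{S_1S_2}$.

By Lemma 3.3, $k(\tau_1,\tau_2)$ is a line, and so equals $k(\xi)$ with $\xi^e=t-c$. Furthermore, $\lambda_1\tau_1+\lambda_2\tau_2$ is Artin–Schreier equivalent to a multiple of $\xi$, where $\lambda_i\ne0$ when $\Lambda_i\ne0$. The degrees $e/e_i$ of the $\tau_i$ in $\xi$ are coprime, and prime to $p$. Hence $e_i=e$ whenever $\Lambda_i\ne0$, and $\widehat S_1\widehat S_2=A(c,e,\Lambda_1+\Lambda_2)$.

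(3) All characters of the monodromy group have breaks at most 1. For irreducible $\chi\ne1$, (2.5) gives $0\ge E(\chi)\ge\langle\chi,1\rangle_I$. So all of them are admissible. ∎

**Remark 3.5.** Suppose that $p\nmid e$, and that the multiplicities of $U=k(u)$ at $c$ are divisible by $e$, except for one that is prime to $e$. Then $U(\tau)$ is a line over $k(\tau)$. If this line is étale and special, then it is abelian over $k(\tau)$. Since it also has $e$ automorphisms over $U$, it is Galois over $k(t)$. So $U$ is special.

## 4. Collisions of disjoint components

Let $U=k(u)$ and $U^*=k(v)$ be disjoint lines of degrees $m,l\ge2$, such that $UU^*=k(x)$ is a line. We write
$$t=g(u)=g^*(v),\qquad u=h(x),\quad v=h^*(x),$$
so that $\deg h=l$ and $\deg h^*=m$.

The first lemma is an argument of Hodge index type. Its upper bound is the familiar one for the index of rigidity (Katz 1996).

**Lemma 4.1.** *If $U^*$ is étale, then one of $U,U^*$ is both étale and special.*

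*Proof.* Assume that $U^*$ is not special. Every nontrivial constituent $W^*$ of $\pi_{U^*}$ has $\operatorname{Sw}(W^*)=W^*(1)$, by (2.5). By Lemma 3.4(3), we can choose one that is reducible on $I$. Let $W\ne1$ be any constituent of $\pi_U$. Put $w=W(1)$, $w^*=W^*(1)$, and $\varphi=W/w-W^*/w^*$.

All constituents of $W\overline{W^*}$ are admissible, since $\pi_{UU^*}=\pi_U\pi_{U^*}$. Hence $E(W\overline{W^*})=0$ and $\langle W,W^*\rangle_I=0$. As $\varphi(1)=0$, Fact 2.4 gives
$$\sum_c\sum_{i\ge0}\frac{|I_{c,i}|}{|I_{c,0}|}\langle\varphi,\varphi\rangle_{I_{c,i}}=E(\varphi\overline\varphi)\le\frac2{w^2}+\frac2{w^{*2}}.$$
All terms on the left are nonnegative. We use three of them.

- The term $(\infty,0)$ is at least $\langle W,W\rangle_I/w^2+2/w^{*2}$.
- The term $(\infty,1)$ is positive. Indeed, the number of $P$-orbits on a transitive $I$-set is the prime-to-$p$ part of its size. So $\pi_U$ and $\pi_{U^*}$ share no nontrivial character of $P$, whereas $W^*$ is nontrivial on $P$.
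- If $W$ ramifies at a finite $c$, then the term $(c,0)$ is at least $1/w^2$.

It follows that every $W$ is irreducible on $I$ and unramified at all finite places. Thus $U$ is étale with all breaks equal to 1, and Lemma 3.4(3) applies. ∎

Let $(e_i)$ and $(e_j^*)$ be the types of $g$ and $g^*$ at $c$, and put
$$R_c=\sum_{i,j}\bigl(e_j^*-\gcd(e_i,e_j^*)\bigr),\qquad R_c^*=\sum_{i,j}\bigl(e_i-\gcd(e_i,e_j^*)\bigr).$$
At most $\gcd(e_i,e_j^*)$ places of $k(x)$ lie above the $i$th and the $j$th root. Therefore
$$\textstyle\sum_cR_c\le\deg h',\tag{4.2}$$
with strict inequality if $h$ is wildly ramified at a finite place. The same holds for $R_c^*$ and $h^*$.

The next lemma adapts the customary multiplicity count in proofs of Ritt's Second Theorem. It is purely numerical, so that we may also apply it with $g=g^*$.

**Lemma 4.3.** *Suppose that neither $g$ nor $g^*$ is étale, that no $g-c$ or $g^*-c$ is a proper power, and that $\sum R_c\le l-2$ and $\sum R_c^*\le m-2$. After possibly interchanging $g$ and $g^*$, one of the following holds.*

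1. *The polynomial $g^*$ has a single finite branch point $c$, of type $(1,e^\kappa)$ with $e\ge2$. All multiplicities of $g$ at $c$ but one are divisible by $e$.*
2. *The polynomials $g$ and $g^*$ have the same single finite branch point, and $\sum R_c=l-2$. Their types are both $(a,b)$ with $a,b\ge2$, or both $(2,e^\kappa)$ with $e$ odd and $\kappa\ge2$, or $(1,1,2^\kappa)$ and $(1,1,2^{\kappa^*})$.*

*Proof.* If only $g^*$ is branched at $c$, then $R_c\ge m$, so that $l>m$. Hence only a polynomial of strictly larger degree can have branch points of its own, and there is a common branch point $c$.

Put $\rho(f)=\sum_i(f-\gcd(e_i,f))$, so that $R_c=\sum_j\rho(e_j^*)$. Call $f$ *good* if it divides all $e_i$ but at most one. Since the $e_i$ have no common factor, a good $f$ has $\rho(f)=f-1$. Any other $f$ has $\rho(f)\ge f$, with equality only if $f=2$. So at least two of the $e_j^*$ are good. Symmetrically, at least two of the $e_i$ are good.

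*Case 1: on one side, all good multiplicities equal 1.* Then the same holds on the other side. So $g-c$ and $g^*-c$ have $s\ge2$ and $s^*\ge2$ simple roots, respectively. From $s(l-s^*)/2\le R_c\le l-2$ and its mirror image we get
$$(s-2)(l-s^*)\le2(s^*-2),\qquad(s^*-2)(m-s)\le2(s-2).$$
As $l-s^*\ge2$ and $m-s\ge2$, we have $s=s^*$ and equality throughout. So all multiple roots are double, and either $s=2$ or $l=m=s+2$. There is no room for another branch point, and (2) holds.

*Case 2: both sides have a good multiplicity above 1.* Then $R_c\ge(l-1)/2$, so $c$ is the only common branch point. Take a good $e=e_j^*>1$. Some good $e_i$ is a multiple of $e$. A good multiplicity is coprime to the one that it fails to divide, so this $e_i$ divides $e$ and equals it. The types are therefore
$$(a,e^\kappa,\dots)\quad\text{and}\quad(b,e^{\kappa^*},\dots),$$
where $\kappa,\kappa^*\ge1$, $\gcd(ab,e)=1$, and the dots stand for proper multiples of $e$.

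For a proper multiple $f=ie$, we have $\rho(f)-f\ge\kappa e(i-1)-i\ge2\kappa-2$. Also $\rho(f)-f\ge1$, so that $\rho(f)-f\ge\kappa$. Moreover, $\rho(b)\ge\kappa(b-1)+b-\gcd(a,b)$. We insert these bounds into
$$2\le l-R_c=\kappa^*+(b-\rho(b))-\sum_f(\rho(f)-f),$$
where $f$ runs over the proper multiples of $e$ in the type of $g^*$.

If such a multiple occurs, then $\kappa^*>\kappa$. If none occurs and $b>1$, then $\kappa^*\ge\kappa+(\kappa-1)(b-2)$. In that case $\kappa^*=\kappa$ requires $b\mid a$, $R_c=l-2$, and $\kappa=1$ or $b=2$. The symmetric statements hold for $g$.

If neither type is of the form $(1,e,\dots,e)$, these statements yield (2). Otherwise they show that a polynomial of minimal degree among the two has that form. It has no further branch point, and (1) holds. ∎

**Remark 4.4.** In the last two alternatives of (2), $h$ has an even ramification index at some finite place. If $\deg h'\le l-2$, then equality holds in (4.2), so that $p\ne2$.

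**Example 4.5.** Let $a+b=r$ be a power of $p$, with $1<a<b$ and $p\nmid a$. We call $c+\gamma u^a(u-1)^b$ and its line *binomial*. Its only finite branch point is $c$, and it is indecomposable because $\gcd(a,b)=1$. Its monodromy group contains an $a$-cycle, and hence $A_r$ by Marggraf's theorem (Wielandt 1964, Theorem 13.5).

The equation $\gamma u^a(u-1)^b=\gamma^*v^a(v-1)^b$ is solved by
$$v=\frac{y^a-\beta}{y^r-\beta},\qquad u=y^bv,\qquad\text{where }\beta^b=\gamma^*/\gamma.$$
Here $k(u,v)=k(y)$, and $v$ has a single pole. For $\gamma\ne\gamma^*$ the pole has order $r$, so the two lines are disjoint and generate a line. For $\gamma=\gamma^*$ and $\beta=1$ it has order $r-1$, so two conjugate binomial lines also generate a line.

**Lemma 4.6.** *Let $p$ be odd, and let $r=2+e\kappa$ be a power of $p$ with $\kappa\ge2$. Let $g=u^2w(u)^e$ have degree $r$, and put $\tilde g(\xi)=\xi^2w(\xi^e)$. The following are equivalent.*

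1. *The only finite branch point of $g$ is $0$, its type there is $(2,e^\kappa)$, and $I$ is 2-transitive on the roots of $g(u)=t$.*
2. *$\tilde g=\beta\xi^2+L(\xi)$, with $\beta\ne0$ and $L$ additive without linear term.*

*In this case the monodromy group is $S_r$, and two conjugates of $k(u)$ generate a line.*

*Proof.* Since $\tilde g(\xi)^e=g(\xi^e)$, the first two conditions in (1) say that $\tilde g'$ is a nonzero multiple of $\xi$. Assume this. The differences $z=\xi'-\xi$ of roots of $\tilde g=\tau$ are the nonzero roots of $\sum_{i\ge1}\tilde g^{[i]}(\xi)z^i$, where $\tilde g^{[i]}$ is the $i$th Hasse derivative. Their product has degree 1 in $\xi$. Since $r$ is a power of $p$, the quotient $\xi'/\xi$ tends to 1 at infinity. So $u'-u$ has the same degree as $\xi^{e-1}z$.

If $I$ is 2-transitive, then all $z$ have degree $1/(r-1)$. So $\tilde g^{[i]}$ is constant for $i\ge2$, which gives (2). Conversely, (2) implies that all $z$ have this degree. Then $u'-u$ has degree $1-\kappa/(r-1)$ in $u$. Since $\gcd(\kappa,r-1)=1$, the extension $k(u,u')/k(u)$ has degree $r-1$ and is totally ramified at infinity. This gives (1).

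This extension is tame, and its finite ramification totals $\kappa+\kappa(e-1)=r-2$. So it has genus 0. Finally, the monodromy group is 2-transitive and contains a transposition. ∎

We call these polynomials, their linear transforms, and their lines *quadratic*. A line is *Dickson* if, over $k$, it equals $k(\eta+\eta^{-1})$ with $t=c+\gamma(\eta^n+\eta^{-n})$.

**Fact 4.7** (Ritt's Second Theorem; Zannier 1993). *If $\gcd(l,m)=1$, then either the smaller of $g,g^*$ is a power up to linear polynomials, or $UU^*$ is Dickson.*

**Theorem 4.8.** *Suppose that $g$ and $g^*$ are indecomposable over $k$ and not special. Then one of the following holds.*

- *The line $UU^*$ is Dickson, and $l,m$ are distinct odd primes other than $p$.*
- *Both $U$ and $U^*$ are binomial, with the same $r$, $a$, and $c$.*

*Proof.* By Lemma 2.1 and Fact 4.7, we may assume that $\gcd(l,m)$ is a positive power of $p$. Then $\deg h'\le l-2$ and $\deg (h^*)'\le m-2$. By Lemma 4.1, neither polynomial is étale, and so Lemma 4.3 applies.

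In its case (1), we have $p\nmid e$, since $p\mid l$. Exactly one place of $k(x)$ above $c$ has ramification index not divisible by $e$, and that index is prime to $e$. So $U(\tau)$ and $U^*(\tau)$ are disjoint lines over $k(\tau)$ that generate a line. The second one is étale. Lemma 4.1 and Remark 3.5 now make $U$ or $U^*$ special, a contradiction.

In case (2), the types $(1,1,2^\kappa)$ are excluded by Remark 4.4, because $l$ and $m$ would both be even. So $l=m=r$ is a power of $p$. Type $(a,b)$ is binomial. It remains to exclude type $(2,e^\kappa)$ with $\kappa\ge2$, where $p$ is odd, $r\ge5$, and $\deg h'=\deg (h^*)'=r-2$.

The Newton polygon of $(h(x+z)-h(x))/z$ at infinity is a single segment of slope $(r-2)/(r-1)$. So this polynomial is irreducible over $k((1/x))$, and $I$ is 2-transitive on the conjugates of $v$. The same holds for $u$. By Lemma 4.6, after shifting and scaling, the roots $\xi=u^{1/e}$ and $\eta=v^{1/e}$ in $k((x^{-1/e}))$ satisfy
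$$\xi^2+L(\xi)=\eta^2+L^*(\eta),$$
with $L,L^*$ additive of degree $r$ and without linear terms.

We measure degrees in $x$, and put $\delta=\deg\xi=r/e>2$. The operator $\partial=x\,d/dx$ does not raise degrees. Since $\deg h'=r-2$, we have
$$\deg\partial\xi=\delta-1>\delta/2.\tag{4.9}$$
Choose $\lambda\in k^\times$ so that $M(\xi)=L^*(\lambda\xi)-L(\xi)$ has degree less than $r$, and put $z=\eta-\lambda\xi$. Then
$$L^*(z)+M(\xi)=\xi^2-\eta^2,$$
so that $\deg z\le\max(2/r,1/p)\,\delta\le2\delta/5$. From $\xi\,\partial\xi=\eta\,\partial\eta$ we get $\partial z=(\xi/\eta-\lambda)\,\partial\xi$. Now (4.9) forces $\lambda^2=1$. After changing the sign of $\eta$ if necessary, $\lambda=1$.

Since $U$ and $U^*$ are disjoint, we have $M\ne0$, and thus $\deg M\ge p\ge3$. Write $L^*=M\circ Q+R$, with $Q,R$ additive and $\deg R<\deg M$. Then
$$M(\xi+Q(z))=-z(\xi+\eta)-R(z).$$
Hence $\deg(\xi+Q(z))\le7\delta/15$. As $\partial Q(z)$ is a constant multiple of $\partial z$, we obtain $\deg\partial\xi\le7\delta/15$. This contradicts (4.9). ∎

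## 5. Collisions within one splitting field

We turn to atoms that are not disjoint. Properties of individual simple groups are taken from the Atlas (Conway et al. 1985). We write $n_{p'}$ for the prime-to-$p$ part of $n$.

**Fact 5.1** (Guralnick 1983). *The transitive actions of nonabelian simple groups $T$ of degree $r=p^a>1$ are the following:*

- *$A_r$ on $r$ points;*
- *$\mathrm{PSL}_d(Q)$ on points or hyperplanes, with $d$ prime and $r=(Q^d-1)/(Q-1)$;*
- *$\mathrm{PSL}_2(11)$ and $M_{11}$ on 11 points, and $M_{23}$ on 23 points;*
- *$\mathrm{PSU}_4(2)$ on 27 points.*

*All but the last are 2-transitive.*

**Fact 5.2** (from Li & Xia 2022, Theorem 1.1, and Liebeck, Praeger & Saxl 1990, Theorem D). *Let $G$ be almost simple with socle $T$. Let $G=IM$, with $I$ solvable and $M$ core-free and maximal, and suppose that $G$ is not 2-transitive on $G/M$. Then $T$ determines $|G:M|$, unless $T$ occurs in the table below. In that case the index is among those listed.*

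| $T$ | indices | $T$ | indices |
|---|---|---|---|
| $A_6$ | 15, 36, 45 | $\mathrm{PSL}_4(3)$ | 117, 1080, 2106 |
| $A_8$ | 28, 56, 120 | $\mathrm{PSL}_4(4)$ | 1008, 24192 |
| $A_9$ | 36, 120 | $\mathrm{PSp}_4(3)$ | 27, 36, 40, 45 |
| $A_{32}$ | 496, 4960 | $\mathrm{PSU}_4(3)$ | 162, 540 |
| $\mathrm{PSL}_2(16)$ | 68, 120 | $\mathrm{PSU}_4(8)$ | 4617, 232960 |
| $\mathrm{PSL}_2(19)$ | 57, 171 | $\Omega_7(3)$ | 351, 1080, 3159 |
| $\mathrm{PSL}_2(29)$ | 203, 406 | $\Omega_8^+(2)$ | 120, 960 |
| $\mathrm{PSL}_3(8)$ | 657, 75264 | $\mathrm P\Omega_8^+(3)$ | 1080, 28431 |

The infinite families in these classifications contribute at most one such index for each socle. The table collects the socles for which the finite lists may add another one. We do not claim that all listed indices occur.

**Lemma 5.3.** *Let $T$ be as in Fact 5.1, and let $I=P\rtimes C\le N_{S_r}(T)$ be transitive. Then $|C|$ divides a number $c_T$, independent of $I$, with $2c_T<|T|_{p'}$. Moreover:*

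- *For $\mathrm{PSL}_d(Q)$, where $Q$ is the $\nu$th power of a prime, $|I|$ divides $rd\nu$.*
- *For $\mathrm{PSL}_2(11)$, $M_{11}$, and $M_{23}$, $|I|$ divides $p(p-1)/2$.*
- *For $\mathrm{PSU}_4(2)$, $|C|$ divides $8$.*

*Proof.* Consider $\mathrm{PSL}_d(Q)$. If $p$ is odd, then $p\nmid Q-1$, and a Singer cycle is a Sylow $p$-subgroup of $\mathrm{PGL}_d(Q)$. The group $I$ normalizes the nontrivial subgroup $P\cap\mathrm{PGL}_d(Q)$, whose normalizer has order $rd\nu$. If $p=2$, then $d=2$, the number $Q$ is a Mersenne prime, and $P$ is cyclic or dihedral of order at least 8. Hence $I=P$, and its order divides $2r$.

The other two items follow from the Atlas. These bounds provide $c_T$. For $A_5$ take $c_T=4$, and for $A_r$ with $r\ge7$ take $c_T=\operatorname{lcm}(1,\dots,r)_{p'}$. ∎

**Proposition 5.4.** *Let $M_1\ne M_2$ be core-free maximal subgroups of a finite group $G$, of indices $n_1,n_2$, and put $H=M_1\cap M_2$. Assume that*

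- *$HN=G$ for every normal subgroup $N\ne1$;*
- *$M_1M_2\ne G$, and $\gcd(n_1,n_2)$ is a power of $p$;*
- *$G=IH$ for a subgroup $I=P\rtimes C$ as in Section 2.*

*Then $I$ is regular on $G/H$. After possibly interchanging $M_1$ and $M_2$, one of the following holds.*

1. *$G$ is $A_r$ or $S_r$, for a power $r\ge5$ of $p$. The groups $M_1$ and $H$ are stabilizers of one and two points, respectively.*
2. *$(G,p)$ is $(\mathrm{PSL}_3(2),7)$ or $(\mathrm{P\Gamma L}_3(8),73)$, and $H$ is a flag stabilizer.*
3. *$(G,p)=(\mathrm{PSL}_2(11),11)$, $M_1=A_5$, and $H=A_4$.*

*Proof.* Since $M_1M_2\ne G$, the two permutation characters share a nontrivial constituent $W$. The $P$-invariants of the $i$th one consist of the characters of $I/P$ whose order divides $(n_i)_{p'}$, each occurring once. These two numbers are coprime, so $W^P=0$. It follows that $p$ divides both $n_i$, and that $n_i$ is a power of $p$ if $G$ is 2-transitive on $G/M_i$.

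In Steps 1 and 2, the group $G$ is almost simple with socle $T$.

*Step 1: neither index is a power of $p$.* Then $n_1$ and $n_2$ are distinct entries of one row in Fact 5.2. Their gcd is a positive power of $p$, and $C$ contains an element of order $(n_1n_2)_{p'}$. The table leaves the following orders:

- 20 for $A_6$, 105 for $A_8$, and 255 for $\mathrm{PSL}_2(16)$;
- a multiple of 511 for $\mathrm{PSL}_3(8)$;
- 20, 45, or 72 for $\mathrm{PSp}_4(3)$;
- 520 for $\mathrm{PSL}_4(3)$, $\Omega_7(3)$, and $\mathrm P\Omega_8^+(3)$.

None of these orders occurs in the respective automorphism group.

*Step 2: $n_1=r$ is a power of $p$.* Let $M_1$ fix the point $\alpha$, and let $B$ be the $M_2$-orbit of $\alpha$. Then $2\le|B|<r$, and $I$ is transitive on the $G$-orbit of $(\alpha,B)$. The index $\kappa=|M_1:H|\ge2$ divides $|I_\alpha|$.

If $T=A_r$, then $I_\alpha$ is transitive on the $(|B|-1)$-subsets of the other points. So $I$ is 2-transitive, $P$ is regular, and $|I|=r(r-1)$. Hence $|B|$ is 2 or $r-1$, and (1) holds.

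If $T=\mathrm{PSL}_d(Q)\ne A_5$, then the images of $B$ form a 2-design with replication number $\kappa$. Fisher's inequality $|B|\le\kappa$ gives $r-1\le\kappa(\kappa-1)$, while $\kappa\mid d\nu$. This leaves
$$(d,Q,\kappa)=(2,8,6),\ (2,16,8),\ (3,2,3),\ (3,8,9).$$
The first two are impossible, as the Borel subgroup has no subgroup of index $\kappa$. In the last two, equality holds, so two points lie in exactly one block. The blocks are then the lines of the projective plane, and (2) holds.

The groups $M_{10}$ and $M_{22}$ have no subgroup of index 5 and 11, respectively. This excludes $M_{11}$ and $M_{23}$. The group $\mathrm{PSL}_2(11)$ yields (3). For $\mathrm{PSU}_4(2)$, the index $\kappa$ is divisible by neither 5 nor 16. So the subgroup $H\cap T$ of $2^4{:}A_5$ contains $2^4{:}5$, and $M_1$ is the only core-free maximal subgroup containing it. This is a contradiction.

*Step 3: $G$ is almost simple.* Let $N$ be a minimal normal subgroup. If $N$ were abelian, or if there were a second one, then $N$ would be regular on both $G/H$ and $G/M_1$. This is impossible, so $N=T^b$ is the socle, with $T$ nonabelian. Assume $b\ge2$.

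By the O'Nan–Scott theorem, each $M_i$ is of one of two kinds. Either it is *diagonal*, with $n_i=|T|^j$ and $j\ge b/2$, or $M_i\cap N$ is the product of its proper projections, and $G$ has a product action on $G/M_i$. In a transitive product action, the stabilizer of a coordinate is transitive on that coordinate. Otherwise the images of a proper orbit would multiply to a proper invariant subset.

Suppose that $M_1$ is diagonal. Then $n_2$ is a power of $p$, so $G/M_2$ is a product of $b$ sets as in Fact 5.1. Let a generator of $C$ permute the coordinates in cycles of lengths $b_1,b_2,\dots$. By Lemma 5.3,
$$|T|_{p'}^{\,b/2}\le|C|\le c_T\prod b_i\le2^{b-1}c_T.$$
This contradicts $|T|_{p'}>2c_T$ and $|T|_{p'}\ge4$.

So neither $M_i$ is diagonal, and $G/H=\Delta^b$ is a product action. Let $\ell\ne p$ be a prime, with $\ell^j$ exactly dividing $|\Delta|$ and $j\ge1$. Let $z$ generate the Sylow $\ell$-subgroup of $C$. All orbits of $z$ on $\Delta^b$ have length divisible by $\ell^{jb}$. On the other hand, a power $z^{\ell^i}$ with $\ell^i\le b$ fixes every coordinate, and on each coordinate it has a cycle of length at most $\ell^j$. Hence $\ell^{j(b-1)}\le b$, which shows that $|\Delta|_{p'}\le2$.

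In particular, the projections of $M_i\cap N$ are nontrivial. So the normalizer of one factor $T$ induces an almost simple group that is primitive on one coordinate of each $G/M_i$. This group satisfies our hypotheses, with $\Delta$ in place of $G/H$. Steps 1 and 2 then give $|\Delta|_{p'}\ge3$, a contradiction. ∎

**Theorem 5.5.** *Let $Y$ be a plain line over $k$ that is generated by its atoms. Suppose that it has at least two atoms, and that no two are disjoint. Then one of the following holds.*

1. *The line $Y$ is generated by two conjugates of a binomial or quadratic line of degree $r$. It has three atoms, of degrees $r$, $r$, and $\binom r2$.*
2. *The pair $(p,|Y|)$ is $(7,21)$ or $(11,55)$, and $Y$ has two atoms, both of degree $p$. For each of the two primes, the polynomials of degree $p$ that occur form exactly two classes under composition with linear polynomials on both sides.*

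*Proof.* By Lemma 2.1, all atoms have the same Galois closure, with group $G$. So all maximal subgroups above the group of $Y$ are core-free, and Proposition 5.4 applies to any two of them. As $I$ is regular on $G/H$, the field $Y$ is the fixed field of $H$. Let $k(u)$ be the fixed field of $M_1$, and write $t=g(u)$, $Y=k(x)$, and $u=h(x)$.

In case (1) of the proposition, $I$ is 2-transitive and $\deg h=r-1$. The bound (4.2) holds with $g^*=g$, since the diagonal contributes nothing, and $\deg h'\le r-2$. All breaks of $\pi_{k(u)}-1$ are equal, and they remain so over $k(\tau)$. If $g$ were étale, or of type $(1,e^\kappa)$ at its only finite branch point, then Lemma 3.4(3) and Remark 3.5 would make it special. By Lemma 4.3, Remark 4.4, and Lemma 4.6, $g$ is therefore binomial or quadratic. A two-point stabilizer lies in exactly three maximal subgroups, and (1) follows.

In the other cases, $\deg g=p$, so each finite inertia group is tame, say $\langle\sigma\rangle$. Since $Y$ is plain, no $t-c$ is a proper power in $Y$. Hence every Sylow subgroup of $\langle\sigma\rangle$ fixes a point of $G/H$. With $\kappa=\deg h$, the contribution of $\sigma$ to $\deg h'=\kappa-1$ is the average over $\rho\in\langle\sigma\rangle$ of
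$$\omega(\rho)=\kappa\operatorname{fix}_{G/M_1}(\rho)-\operatorname{fix}_{G/H}(\rho)\ge0.$$

For $\mathrm{P\Gamma L}_3(8)$, the cyclic cubic subfield has a finite branch point, so some $\sigma$ lies outside the socle. Its 3-part fixes a flag and is therefore a field automorphism, with centralizer $3\times\mathrm{PSL}_3(2)$. So $\sigma$ has order 3, 6, 12, or 21. We have $\omega=42$ on field automorphisms, $\omega=64$ on involutions, and $\omega=21$ on the elements of order 7 in this centralizer. The average is at least 10 in each case, but $\kappa-1=8$. So this group does not occur.

For $\mathrm{PSL}_3(2)$, the element $\sigma$ has order 2 or 4. Here $\omega=4$ and $2$ on elements of these orders, so each $\sigma$ contributes $2=\kappa-1$. For $\mathrm{PSL}_2(11)$, the order is 2, 3, or 6. Here $\omega=12,6,0$ on elements of these orders, the contributions are $6,4,4$, and $\kappa-1=4$. So there is a single finite branch point, and the type of $g$ is
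$$(4,2,1)\text{ or }(2^2,1^3)\ \text{ for }p=7,\qquad(6,3,2)\text{ or }(3^3,1^2)\ \text{ for }p=11.$$

The absence of other critical points determines $g$ up to linear polynomials. For the four types in turn, coefficient comparison gives
$$u^4(u-1)^2(u+2),\qquad u^7+4u^3+2u,\qquad u^6(u-1)^3(2u+3)^2,\qquad u^3(u^2+4)^3(u^2-1).$$

All four occur. The quotient $\mathbb P^1\to\mathbb P^1/\mathrm{PSL}_2(p)$ has two branch points, whose inertia groups are a Borel subgroup and a cyclic group of order $(p+1)/2$. It gives the first type for each prime. For that cover, exactly one orbit of $\sigma$ on $G/H$ has odd length. So adjoining $\sqrt{t-c}$ again yields a line with the same group, and this gives the second type. In both groups, $H$ lies in exactly two maximal subgroups. ∎

## 6. Counting decomposable polynomials

**Proposition 6.1.** *The sum of $\mu(X)/|X|$ over the decomposable plain lines $X$ of degree $n$ over $F$ equals $\varepsilon_n$.*

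*Proof.* Let $X$ be such a line with $\mu(X)\ne0$. By Fact 2.2, it is generated by its atoms, of which there are at least two. The largest special subfield of $kX$ is defined over $F$, so $kX$ is plain. The field generated by the atoms of $kX$ is also defined over $F$. It meets every atom of $X$ nontrivially, and so contains it. Hence $kX$ is generated by its atoms, and Theorems 4.8 and 5.5 apply. There are three cases.

*Some two atoms are disjoint and Dickson.* Let one of them have degree $\ell$. By Lemma 2.1, every other atom has degree prime to $\ell$, and so it generates a Dickson line together with this one. The closures of all these lines contain the same quadratic field, which determines $c$ and $\pm\gamma$. So $X$ is Dickson, of odd squarefree degree $n$ prime to $p$.

Conversely, such lines are plain, and their lattice is that of the divisors of $n$. They have weight $q(q-1)$, by the normal form in von zur Gathen (2015). This gives (a).

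*Some two atoms $U_1,U_2$ are disjoint and binomial.* We claim that there is no third atom $U_3$. The closures of $U_1$ and $U_2$ differ, since the faithful actions of $A_r$ or $S_r$ of degree $r\ne6$ are all equivalent. So $U_3$ is disjoint from one of them, and it is binomial with the same $a,b,c$.

The joint monodromy group contains one factor $A_r$ for each distinct closure. Thus $U_1U_2U_3/U_1U_2$ has degree $r$, or degree $r-1$ if $U_3$ is conjugate to $U_1$ or $U_2$. Above $c$, the line $U_1U_2$ has $a$ places of index $a$ and $b$ places of index $b$. Their inertia groups act in this extension as a $b$-cycle and an $a$-cycle, respectively. The total $a(b-1)+b(a-1)\ge r$ is too large for a polynomial of degree at most $r$. This proves the claim.

If Frobenius interchanges $U_1$ and $U_2$, then $X$ is indecomposable. Otherwise $\mu(X)=1$. By Example 4.5, each admissible $a$, each $c\in F$, and each set $\{\gamma,\gamma^*\}$ of two elements of $F^\times$ yields such lines, of weight 1. They are plain, since $A_r\times A_r$ is transitive. This gives (b).

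*No two atoms are disjoint.* In case (1) of Theorem 5.5, we have $\mu(X)=2$ if all three atoms are defined over $F$, and $\mu(X)=0$ otherwise. Each binomial or quadratic line over $F$ lies in $r-1$ such fields $X$, all of them plain, and each $X$ contains two such lines. So the sum equals the weight of the binomial and quadratic lines. This is $q(q-1)$ for each $a$. By Lemma 4.6(2), it is $q(q-1)q^{\nu(r,e)}$ for each $e$, because the exponents in $\tilde g$ are congruent to 2 modulo $e$. This gives (c).

In case (2) of Theorem 5.5, both atoms are defined over $F$, and $\mu(X)=1$. Each of the two classes is an orbit of $\mathrm{Aff}\times\mathrm{Aff}$ with finite stabilizers. By Lang's theorem it has $q^2(q-1)^2$ elements over $F$, and hence weight $q(q-1)$. The group $G$ is self-normalizing in $S_p$, so the $\kappa$ fields $X$ above each such line are defined over $F$. Each $X$ contains two such lines. This gives (d). ∎

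Let $A=A(c,e,\Lambda)$ with $c\in F$ and $\Lambda\in\mathcal L_e$. A line $Y$ over $F$ is *compatible* with $A$ if $Y\cap A=F(t)$ and $AY$ is a line. We put $Z_A=Z_e$ if $\Lambda=0$, and $Z_A=Z_{e,\Lambda}$ otherwise.

**Lemma 6.2.** *Summing over the lines $Y$ compatible with $A$, we have*
$$\sum\mu(Y)\,|Y|^{-s-1}=\frac1{(1-p^{-s})Z_A}.$$

*Proof.* Let $Y=F(x)$ and $t=f(x)$, with $\deg f=n$. For $e>1$, compatibility with $k(\tau)$ means that
$$f-c=\gamma\tilde f(\xi)^e,\qquad\xi^e=x-\alpha.$$
Here $\alpha\in F$, $\gamma\in F^\times$, and $\gcd(n,e)=1$. The polynomial $\tilde f\in F[\xi]$ is monic of degree $n$, and its exponents are positive and congruent to $n$ modulo $e$. For $e=1$, we write $f=\alpha+\gamma\tilde f(\xi)$ with $\xi=x$ instead. In both cases there are $q(q-1)$ pairs $(\alpha,\gamma)$ and $q^{\lfloor(n-1)/e\rfloor}$ polynomials $\tilde f$.

Now let $\Lambda\ne0$. Replacing $\Lambda$ by $\gamma^{1/e}\Lambda$, which has the same lattice of subspaces in $\mathcal L_e$, we may assume $\gamma=1$. For an additive $B=\sum b_j\xi^{p^j}$, put $B^*(\lambda)=\sum(b_j\lambda)^{p^{-j}}$. Each $K\in\mathcal L_e$ is the kernel of $L_K^*$ for a monic $p^d$-additive $L_K\in F[\xi]$ of degree $|K|$. Furthermore, $B^*$ vanishes on $K$ if and only if $L_K$ is a left component of $B$ among the additive polynomials (Ore 1933).

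Write $\tilde f=\sum_{p\nmid i}B_i(\xi^i)$ with all $B_i$ additive. Then $\lambda\tilde f$ is Artin–Schreier equivalent to $\sum B_i^*(\lambda)\xi^i$. So compatibility with $A$ means that $B_i^*(\Lambda)=0$ for $i>1$, and that $B_1^*$ is injective on $\Lambda$. Equivalently,
$$\tilde f=L_\Lambda\circ w+M,$$
where $w(0)=0$, the polynomial $M$ is additive of degree less than $|\Lambda|$, and $M^*$ is injective on $\Lambda$. This representation is unique. So $w$ and $M$ are defined over $F$, and their exponents are congruent to $n$ modulo $e$.

In particular, $n\equiv p^j\bmod e$ for a unique $j$ with $0\le j<d$, and $M=M_0(\xi^{p^j})$ with $M_0$ $p^d$-additive. We apply Möbius inversion over the kernel of $M_0^*$ on $\Lambda$. It shows that there are $N(\Lambda)$ choices for $M_0$ in all, and $N_i(\Lambda)$ monic ones of degree $p^{di}$. The cases $w=0$ and $w\ne0$ now give the two sums in $Z_{e,\Lambda}$.

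This count includes inseparable $f$. The conditions hold for $f(x^p)$ if and only if they hold for $f$. Hence $\sum|Y|^{-s-1}=(1-p^{-s})Z_A$.

Over the base $Y$, the field $AY$ is a Galois line with parameters $e$ and $M^*(\Lambda)$, so it has the same series $Z_A$. A line $Y'\supseteq Y$ is compatible with $A$ if and only if $Y$ is, and $Y'/Y$ is compatible with $AY/Y$. The lemma follows by summing $\mu(Y)|Y'|^{-s-1}$ over all pairs $Y\subseteq Y'$ of compatible lines. ∎

**Proposition 6.3.** *Summing over all plain lines $X$ over $F$, we have $\sum\mu(X)|X|^{-s-1}=\sum\phi_nn^{-s}$.*

*Proof.* Call a special line $S$ over $F$ *basic* if its degree is prime to $p$ or a power of $p$. We first count these lines.

If $p\nmid|S|$, then $\widehat S=A(c,e,0)$. Each such closure arises from $e$ lines of degree $e$, and they have $\mu(S)=\mu(e)$.

If $|S|>1$ is a power of $p$, then $\widehat S=A(c,e,\Lambda)$ with $|\Lambda|=|S|$, and $S$ belongs to a complement of $V$ in $\operatorname{Gal}(\widehat S/F(t))$. There are $|\Lambda|$ complements. For $e=1$ they are generated by the lifts of Frobenius, and for $e>1$ they are the normalizers of the conjugates of $\mu_e$. The subfields of $S$ correspond to the members of $\mathcal L_e$ inside $\Lambda$, so $\mu(S)=\mu(\Lambda)$.

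We claim that every line $X$ over $F$ satisfies
$$\sum_{S\text{ basic},\ X\cap\widehat S=S}\mu(S)=\begin{cases}1&\text{if }X\text{ is plain},\\0&\text{otherwise.}\end{cases}\tag{6.4}$$
Let $S_1$ be the largest special subfield of $X$, with closure $A(c,e,\Lambda)$, and put $S_0=S_1\cap k(\tau)$. If $S_0\ne F(t)$, then by (3.2) the sum runs exactly over the subfields of $S_0$, and so it vanishes. If $S_0=F(t)$, then $|S_1|$ is a power of $p$, and the sum runs over all subfields of $S_1$. This proves (6.4).

Multiply (6.4) by $\mu(X)|X|^{-s-1}$, apply Lemma 2.3 with $A=\widehat S$, and sum over $X$. We obtain
$$\sum_{X\text{ plain}}\mu(X)|X|^{-s-1}=\sum_{S\text{ basic}}\mu(S)^2|S|^{-s-1}\sum_Y\mu(Y)|Y|^{-s-1}.$$
Here $Y$ runs over the lines for which $Y\cap\widehat S=F(t)$ and $SY$ is a line. Indeed, any such pair satisfies $SY\cap\widehat S=S$. By Lemma 3.4(1), these $Y$ are the lines compatible with $\widehat S$. Now use Lemma 6.2, the count of basic lines, and the $q_e$ choices for $c$. ∎

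*Proof of the Main Theorem.* An indecomposable line has $\mu=-1$, and it is either plain or special. By Propositions 6.1 and 6.3, the plain indecomposable lines of degree $n$ have weight $\varepsilon_n-\phi_n$. The special ones are basic, and the count in the previous proof gives them weight $\sigma_n-\delta_{n,p}$. The only inseparable indecomposable polynomials are the $\gamma x^p+c$. So $q(q-1)(\sigma_n+\varepsilon_n-\phi_n)$ of the $q(q-1)q^{n-1}$ polynomials of degree $n$ are indecomposable. ∎

**Corollary 6.5.** *Fix $p$ and $n$, and let $p^a$ divide $n$ exactly. For $m$ in any one residue class modulo $\operatorname{lcm}(1,\dots,a)$, the number $\#D_n$ is a polynomial in $q=p^m$ with rational coefficients.*

*Proof.* Only subspaces $\Lambda$ with $|\Lambda|$ dividing $p^a$ contribute, and the nonzero ones have $d\le a$. Let $\varphi$ be a bijection of $\mathbb F_{p^d}^{\,j}$ that is semilinear for $\lambda\mapsto\lambda^q$. By Lang's theorem, there are $q^j$ linear maps $\iota\colon\mathbb F_{p^d}^{\,j}\to k$ with $\iota\circ\varphi=\iota^q$. Exactly $N(\varphi)$ of them are injective, where $N(\varphi)$ is formed like $N(\Lambda)$ from the $\varphi$-stable subspaces.

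So the sum over all $\Lambda$ of dimension $j$ equals the average over all $\varphi$ of $N(\varphi)$ times the corresponding summand. The set of these $\varphi$ depends only on $m$ modulo $d$. ∎

**Example 6.6.** In characteristic 2, the Main Theorem gives
$$\#D_{12}=q^2(q-1)(2q^5+q^4-4q^3+4q^2-3q+1).$$
For $q=2,4,8$, this is $236$, $100\,848$, and $30\,382\,016$. Over $\mathbb F_2$ we also obtain:

| $n$ | 8 | 16 | 20 | 24 | 28 | 36 |
|---|---|---|---|---|---|---|
| $\#D_n$ | 36 | 762 | 3264 | 14264 | 49920 | 821600 |

Furthermore, $\#D_9=414$ over $\mathbb F_3$, and $\#D_{25}=7\,798\,100$ over $\mathbb F_5$. All these values agree with the enumerations in the arXiv version of von zur Gathen (2015). The last one involves term (b). Those data do not test terms (c) and (d).

**Open Questions.**

- Can Theorem 5.5 be proved without the classification of finite simple groups?
- Is there a similar formula for the number of polynomials with a prescribed number of decompositions?
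- Is the number of decomposable rational functions of degree $n$ also a polynomial on residue classes?
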